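# gl(N) Quantum Intermediate Long Wave hydrodynamics at roots of unity, twisted KdV systems and Wronskian Hermite polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Bethe ansatz of the $gl(N)$ quantum Intermediate Long Wave (ILW) system to all the roots of unity, where its Hamiltonian is singular, and we determine how the spectrum degenerates there. At a primitive $m$-th root of unity the Hamiltonian reduces to the spin three charge of $sl(Nm)$ quantum KdV in a $\mathbb Z_m$-twisted sector. We obtain its complete spectrum from the Bethe equations of the ADHM moduli space. Near this point, for generic equivariant parameters, the ILW eigenstates correspond bijectively to pairs made of an eigenstate of the twisted system and a partition $\nu$. The Bethe roots which escape to infinity converge, after rescaling, to the zeros of the $m$-th power of the Wronskian Hermite polynomial of $\nu$. This holds for every rank, every instanton number and every $m$.

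## 1 Introduction

Instanton moduli spaces link gauge theories with eight supercharges to two-dimensional conformal field theory and to quantum integrable systems. The vacua of the associated two-dimensional theories obey Bethe equations [1]. For the ADHM moduli space these are the equations proposed in [2] for the $gl(N)$ ILW system. In [3] they were derived from the partition function on $\mathbb C^2\times S^2$, and the chiral ring was identified with the ILW Hamiltonians. The first Hamiltonian is the quantum multiplication by the divisor [4, 5], with the Kähler parameter $q$ in the role of a twist.

For generic $q$ this picture is by now well established. The Bethe ansatz was proved for quantum toroidal $gl(1)$ in [6], for quiver varieties in [7] and for the affine Yangian in [8]. The rank one solutions around $q=0$ are studied in [9].

The Hamiltonian, however, has a pole at every root of unity. To our knowledge only the first of these points has been analysed. There the system is expected to give the quantum KdV charges of the $W_N$ algebra [2, 3, 10]. In [11] the roots were found to separate into finite ones and divergent ones, the latter describing the Heisenberg algebra. The relevance of Wronskian Hermite polynomials in that limit should also be credited to [11]; compare [12] for their role in the ODE/IM correspondence.

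In this paper we solve the problem at all the singular points. We show that each root of unity carries its own local system, a twisted sector of a KdV system of higher rank. We prove that the Bethe equations give its whole spectrum, and we find the asymptotics of every ILW solution near that point. The results for $m\geq2$ are new, and for $m=1$ we obtain a proof of the picture of [11] at all levels.

We follow [6] in regarding a Bethe solution as a twisted trace on a shuffle algebra. The shuffle elements we use, and their Heisenberg–Virasoro relations, are due to [13]. We rederive these ingredients and the case of generic twist, because we need them with control on the dependence on the parameters. The only substantial external input is the crepant resolution theorem for the Hilbert scheme [14].

In Section 2 we introduce the reduced systems and state the results. In Section 3 we construct the Bethe vectors and count them. In Section 4 we study the approach to a root of unity. Section 5 lists some open problems, and the longer computations are in the Appendices.

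## 2 Intermediate Long Wave system at roots of unity

### 2.1 Hamiltonian and Bethe equations

Set $\epsilon=\epsilon_1+\epsilon_2$, $\kappa=\epsilon_1\epsilon_2$ and $z=(-1)^Nq$. We always assume $\epsilon\neq0$ and $z\neq0$. Let $\mathcal F_k$ be the level $k$ subspace of the Fock space of $N$ bosons,
$$[\alpha^l_d,\alpha^j_e]=d\,\delta_{d+e,0}\,\delta^{lj},\qquad \beta_d=\sum_{l=1}^N\alpha^l_d .$$
The ILW Hamiltonian is
$$
\begin{aligned}
H(z)=&\sum_{l}\Big[a_l\sum_{d>0}\alpha^l_{-d}\alpha^l_d+\frac12\sum_{d,e>0}\big(\kappa\,\alpha^l_{-d}\alpha^l_{-e}\alpha^l_{d+e}-\alpha^l_{-d-e}\alpha^l_d\alpha^l_e\big)\Big]\\
&+\frac\epsilon2\sum_{d>0}d\Big[\sum_{l<j}\big(\alpha^l_{-d}\alpha^j_d-\alpha^j_{-d}\alpha^l_d\big)+\frac{1+z^d}{1-z^d}\,\beta_{-d}\beta_d\Big].
\end{aligned}\tag{2.1}
$$
The conventions of Appendix B of [3] are recovered by $\alpha\to-\alpha$, $H\to-H$ and a reversal of the labels $l$.

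With
$$P(x)=\prod_l(x-a_l),\quad A(x)=\frac{P(x+\frac\epsilon2)}{P(x-\frac\epsilon2)},\quad \omega(x)=1+\frac{\kappa}{x(x+\epsilon)},\quad S(x)=\frac{\omega(x)}{\omega(-x)},$$
the Bethe equations of [2, 3] read
$$z\,A(x_i)\prod_{j\neq i}S(x_i-x_j)=1,\qquad i=1,\dots,k. \tag{2.2}$$
A solution is *admissible* if $x_i\neq a_l\pm\epsilon/2$ and $x_i-x_j\notin\{0,\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon\}$ for $i\ne j$. We count solutions up to permutations.

Let $V_k(z)\subset\mathcal F_k$ be the subspace killed by all $\beta_d$ with $d>0$ and $z^d=1$. Then
$$\sum_k\dim V_k(z)\,s^k=\prod_{d\geq1}(1-s^d)^{-N_d},\qquad N_d=\begin{cases}N&z^d\neq1,\\ N-1&z^d=1.\end{cases}\tag{2.3}$$
We call $z$ *regular* if $z^d\ne1$ for all $1\le d\le k$, in which case $V_k(z)=\mathcal F_k$. For the other values we define $H(z)$ on $V_k(z)$ by setting $\beta_{\pm d}=0$ in (2.1) whenever $z^d=1$. That is, we delete the singular terms and project on $V_k(z)$ along the images of these $\beta_{-d}$.

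### 2.2 The reduced system as twisted KdV

For rank $n$ and $z=1$ the above prescription gives
$$
\begin{aligned}
\mathcal W=&\sum_{i=1}^n\Big[\bar a_i\sum_{p>0}J^i_{-p}J^i_p+\frac12\sum_{p,p'>0}\big(\kappa J^i_{-p}J^i_{-p'}J^i_{p+p'}-J^i_{-p-p'}J^i_pJ^i_{p'}\big)\Big]\\
&+\frac\epsilon2\sum_{p>0}p\sum_{i<j}\big(J^i_{-p}J^j_p-J^j_{-p}J^i_p\big),\qquad\qquad \sum_iJ^i_p=0 .
\end{aligned}\tag{2.4}
$$
Up to normalization and lower charges, this is the zero mode of the spin three current of $W_n$ in Miura form. It is the first nontrivial Hamiltonian of $sl(n)$ quantum KdV for $n\geq3$ [2, 10]. Because of the constraint, its density is invariant under cyclic permutations of the fields. It therefore acts also on the sectors twisted by such a permutation.

Let $\zeta$ be a primitive $m$-th root of unity. Take $n=Nm$ and set
$$J^{\,l+Ns}_{d/m}=\frac{\zeta^{ds}}m\,\alpha^l_d,\qquad \bar a_{l+Ns}=\frac{a_l}m,\qquad 1\le l\le N,\quad 0\le s<m. \tag{2.5}$$
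These are the modes of $Nm$ free bosons with boundary condition $J^i(y+2\pi)=J^{i+Nr}(y)$, where $\zeta^r=e^{-2\pi i/m}$. The constraint in (2.4) becomes $\beta_d=0$ for $m\mid d$.

Insert (2.5) in (2.4), with $p\in\frac1m\mathbb Z$. The terms with a single value of $s$ give $m^{-2}$ times (2.1) without its last term. The terms with two different values of $s$ give the last term, since for $w=\zeta^d\neq1$
$$\sum_{0\le s<s'<m}\big(w^{s'-s}-w^{s-s'}\big)=\sum_{j=1}^{m-1}(m-2j)\,w^j=m\,\frac{1+w}{1-w}.$$
Hence
$$H(\zeta)=m^2\,\mathcal W\big|_{\text{twisted sector of }sl(Nm)}. \tag{2.6}$$
The nonlocal ILW kernel at $z=\zeta$ is thus a local interaction among $Nm$ twisted bosons.

### 2.3 The spectrum

We can now state our results. "Generic" means outside a proper algebraic subset, which may depend on $k$.

**I. Bethe ansatz at any twist.** *For every $z$ there are commuting operators $I_1=H(z),I_2,I_3,\dots$ on $V_k(z)$, polynomial in $\kappa$ and $a$. Each admissible solution of (2.2) gives a nonzero joint eigenvector with $I_r=\sum_ix_i^r$. The joint spectrum consists exactly of the finite limits of admissible solutions, with $\kappa,a,z$ allowed to vary in the limit.*

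In particular each joint eigenvalue is encoded by a polynomial $Q(u)=\prod_i(u-x_i)$ which divides
$$P(u-\tfrac\epsilon2)\,Q(u-\epsilon_1)Q(u-\epsilon_2)Q(u+\epsilon)+z\,P(u+\tfrac\epsilon2)\,Q(u+\epsilon_1)Q(u+\epsilon_2)Q(u-\epsilon).$$

**II. Completeness.** *Let $N\geq3$ and fix any $z$, including a root of unity. For generic $\kappa,a$ the equations (2.2) have exactly $\dim V_k(z)$ admissible solutions, and the Bethe vectors form a basis of $V_k(z)$. For $N=1,2$ the same holds for generic $z$, while at each root of unity the joint spectrum is simple for generic $\kappa,a$.*

For a partition $\nu$ with $\ell$ parts, let $W_\nu(y)$ be the monic multiple of the Wronskian of the Hermite polynomials $He_{\nu_1+\ell-1},\dots,He_{\nu_\ell}$. By the Jacobi–Trudi formula, it is proportional to the Schur function $s_\nu$ evaluated at the power sums $(y,-1,0,0,\dots)$.

**III. Degeneration.** *Let $\kappa,a$ be generic, let $\zeta$ be a primitive $m$-th root of unity, and put $z=\zeta e^{-\delta}$. As $\delta\to0$, the $\dim\mathcal F_k$ admissible solutions are in bijection with the pairs $(Q_0,\nu)$, where $\nu$ is a partition and $Q_0$ is a joint eigenvalue on $V_{k-m|\nu|}(\zeta)$. The corresponding polynomial factorizes as $Q=Q_{\rm light}Q_{\rm heavy}$, with*
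$$Q_{\rm light}(u)\to Q_0(u),\qquad \lambda^{-m|\nu|}\,Q_{\rm heavy}\Big(\frac{N\epsilon}\delta+\lambda y\Big)\to W_\nu(y)^m,\qquad \lambda^4=-\frac{mN\kappa\epsilon^2}{4\delta^2}. \tag{2.7}$$

For example, take $N=1$, $a=0$, $\zeta=-1$ and $k=2$. One solution stays finite and tends to $Q_0=u^2+\kappa/4$. The other has $\nu=(1)$, and its two roots escape together to $\epsilon/\delta$.

## 3 Bethe vectors from the shuffle algebra

### 3.1 Chains

Symmetric rational functions in any number of variables, which we call the degree, form an associative algebra under
$$(FG)(x)=\sum_{I\sqcup J}F(x_I)\,G(x_J)\prod_{i\in I,\,j\in J}\omega(x_i-x_j).$$
Multiplication by $\sum_if(x_i)$ is a derivation $D_f$, and we write $D=D_x$. Multiplication by $\prod_ih(x_i)$ is an automorphism $\tau_h$. We denote by $\Lambda_d$ the ring of symmetric polynomials in $d$ variables.

Put ${\rm Sym}[g]=\sum_{\pi\in S_d}\pi\big(g\prod_{i<j}\omega(x_i-x_j)\big)$. Following [13], to a polynomial $\rho$ we attach the *chain*
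$$C_d[\rho]={\rm Sym}\Big[\frac{\rho}{t_1\cdots t_{d-1}}\Big],\qquad t_i=x_{i+1}-x_i+\epsilon .$$
Chains multiply by concatenation,
$$C_d[\rho]\,C_e[\rho']=C_{d+e}\big[t_d\,\rho(x_1,\dots,x_d)\,\rho'(x_{d+1},\dots,x_{d+e})\big].\tag{3.1}$$
Let $\mathcal A$ be the algebra spanned by $1$ and the chains, with $\kappa$ an indeterminate. The *order* of a product of chains is the sum of the degrees of their polynomials $\rho$. We denote by $\mathcal A^r$ the span of the products of order at most $r$, and set
$$g_{d,r}=C_d\Big[\Big(\frac{x_1+\dots+x_d}d\Big)^r\Big],\qquad b_d=g_{d,0},\qquad L_d=g_{d,1}.$$
Note that $Dg_{d,r}=d\,g_{d,r+1}$. If $\rho$ is homogeneous of degree $r$, division by the links $t_i$ and (3.1) give
$$C_d[\rho]\equiv\rho(1,\dots,1)\,g_{d,r}\pmod{\mathcal A^{r-1}}.\tag{3.2}$$
In Appendix A.1 we prove
$$[g_{d,r},g_{e,s}]\equiv\kappa\,(er-ds)\,g_{d+e,\,r+s-1}\pmod{\kappa\mathcal A^{r+s-2}}.\tag{3.3}$$
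Thus $\mathcal A$ is spanned by the ordered monomials in the $g_{d,r}$. Moreover $[b_d,b_e]=0$ and $[L_d,b_e]=\kappa e\,b_{d+e}$ hold exactly.

### 3.2 Framing and the ILW Hamiltonian

Adjoin commuting symbols $\Omega_1,\dots,\Omega_N$ with
$$F\,\Omega_l=\Omega_l\,\tau_{A_l}(F),\qquad A_l(x)=\frac{x-a_l+\epsilon/2}{x-a_l-\epsilon/2}.$$
Consider the bimodule $M=\mathcal A\Omega_1\mathcal A\cdots\Omega_N\mathcal A$ over $\mathbb C[\kappa,a]$. An element of $M_k$ is $\Omega_1\cdots\Omega_N$ times a rational function with a fixed denominator. Hence $M_k$ is finitely generated over $\Lambda_k[\kappa,a]$, and its elements can be evaluated at admissible points.

Multiplying the equations (2.2) over a subset $I$ we find
$$z^{|I|}\prod_{i\in I}A(x_i)\prod_{i\in I,\,j\notin I}S(x_i-x_j)=1.\tag{3.4}$$
It follows that the evaluation ${\rm ev}_x$ at an admissible solution vanishes on all
$$FG-z^d\,GF,\qquad F\in M,\quad G\in\mathcal A_d.\tag{3.5}$$
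Let $E_k(z)$ be the quotient of $M_k$ by these elements. It is a $\Lambda_k$-module, because the $D_f$ are derivations, and ${\rm ev}_x$ is an eigenfunctional on it.

This functional is not zero. Indeed $M_k$ contains ${\rm Sym}[\rho]$ for every polynomial $\rho$, and we may choose $\rho$ to vanish at all the permutations of $x$ but one.

We now compute the action of $D$. Let $c_{d,r}=C_d[x_1^r]$. Dropping the label $l$, write $A_{\le i}=A_l(x_1)\cdots A_l(x_i)$. One has
$$t_iA_{\le i}=(x_{i+1}-a-\tfrac\epsilon2)A_{\le i+1}-(x_i-a-\tfrac\epsilon2)A_{\le i},$$
so that
$$\sum_{i=1}^{d-1}t_i\,(A_{\le d}-A_{\le i})=d\epsilon A_{\le d}-(x_1-a+\tfrac\epsilon2)(A_{\le d}-1).$$
Multiplying by $x_1^r$ and using (3.1), we obtain
$$[c_{d,r+1},\Omega]=(a-\tfrac\epsilon2)[c_{d,r},\Omega]+d\epsilon\,c_{d,r}\Omega-\sum_{i=1}^{d-1}c_{i,r}[b_{d-i},\Omega].\tag{3.6}$$
By (3.1) and the commutativity of the $b_d$, we also have $L_d=c_{d,1}+\frac12\sum_ib_ib_{d-i}-\frac\epsilon2(d-1)b_d$. The case $r=0$ of (3.6) then becomes
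$$[L_d,\Omega]=a[b_d,\Omega]+\frac{d\epsilon}2(b_d\Omega+\Omega b_d)-\frac12\sum_{i=1}^{d-1}[b_i,[b_{d-i},\Omega]].\tag{3.7}$$

Introduce commuting variables $b_d^{(l)}$, $0\le l\le N$. Let $\Phi$ be the linear map from polynomials in these variables to $M$ which inserts $b_d$ after $\Omega_l$, or before $\Omega_1$ if $l=0$. The variable $p^l_d=b_d^{(l-1)}-b_d^{(l)}$ acts as ${\rm ad}\,b_d$ on $\Omega_l$.

For a polynomial $F$ in the $p^l_d$, the derivation $D$ replaces one ${\rm ad}\,b_d$ by $d\,{\rm ad}\,L_d$. Move this operator next to $\Omega_l$ and apply (3.7). With $\partial^l_d=\partial/\partial p^l_d$, the result is $D\Phi(F)=\Phi(\mathsf HF)$, where
$$
\begin{aligned}
\mathsf H=\sum_l\Big[&\frac12\sum_{d,e}\big(\kappa\,de\,p^l_{d+e}\partial^l_d\partial^l_e-(d+e)\,p^l_dp^l_e\partial^l_{d+e}\big)\\
&+\sum_d\Big(a_l\,d\,p^l_d+\frac{\epsilon d^2}2\big(b^{(l-1)}_d+b^{(l)}_d\big)\Big)\partial^l_d\Big].
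\end{aligned}\tag{3.8}
$$
Here
$$b^{(l-1)}_d+b^{(l)}_d=b_d^{(0)}+b_d^{(N)}+\sum_{j>l}p^j_d-\sum_{j<l}p^j_d ,$$
and in $E_k(z)$ the relations (3.5) impose $b_d^{(N)}=z^db_d^{(0)}$. There are two cases.

* If $z^d\ne1$, then $b_d^{(0)}+b_d^{(N)}=\frac{1+z^d}{1-z^d}\sum_jp^j_d$.
* If $z^d=1$, then $\sum_jp^j_d=0$. We may then represent each class by a polynomial killed by $\sum_l\partial^l_d$, and the term $b_d^{(0)}+b_d^{(N)}$ drops out.

Under the transposition $p^l_d\to\alpha^l_d$, $d\,\partial^l_d\to\alpha^l_{-d}$, the operator (3.8) is therefore exactly $H(z)$.

We have obtained a map
$$\Phi:\ V_k(z)^*\otimes\mathbb C[\kappa,a]\longrightarrow E_k(z)\tag{3.9}$$
which intertwines the transpose of $H(z)$ with $D$. In Appendix A.2 we prove that it is *surjective* for every $z$. The Bethe vector $|x\rangle\in V_k(z)$ is defined by
$$\langle0|F(\alpha)|x\rangle={\rm ev}_x\,\Phi(F).\tag{3.10}$$
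By surjectivity it is nonzero, and it satisfies $H(z)|x\rangle=\sum_ix_i\,|x\rangle$. Distinct solutions give distinct characters of $\Lambda_k$, hence independent vectors. In particular there are never more than $\dim V_k(z)$ admissible solutions.

### 3.3 Completeness

As $\kappa\to0$ the roots organize in *strings*
$$\{v+\tfrac\epsilon2,\ v+\tfrac{3\epsilon}2,\ \dots,\ v+(d-\tfrac12)\epsilon\},\qquad R_d(v):=P(v)-z^dP(v+d\epsilon)=0.\tag{3.11}$$
The polynomial $R_d$ has degree $N_d$. By (2.3), there are $\dim V_k(z)$ multisets of strings of total length $k$.

In Appendix B we show that, under a nonresonance condition on $(z,a)$, each multiset is the limit of a nondegenerate admissible solution. We also show that the condition can be met for every $z$ if $N\ge3$, and on a dense set of $(z,a)$ for all $N$.

Nondegenerate solutions persist under small changes of the parameters, and the number of admissible solutions is a constructible function. Together with the upper bound, this proves II, except for its last claim.

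For regular $z$, the proof of surjectivity works over the ring $\mathbb C[\kappa,a,z]$ with $\prod_{d\le k}(1-z^d)$ inverted. The generic rank of $E_k$ is $\dim\mathcal F_k$ by completeness, so (3.9) is an isomorphism. We define $I_r$ as the transpose of $D_{x^r}$.

The joint spectrum of the $I_r$ varies continuously and consists of admissible solutions for generic parameters. Conversely, the support of a finitely generated module is closed. Hence any finite limit of admissible solutions, at any $z$, is an eigenvalue of $\Lambda_k$ on $E_k(z)$. This proves I for regular $z$. The roots of unity are treated next.

## 4 Approaching a root of unity

Fix $\kappa\neq0$ and $a$ such that (2.2) has $\dim\mathcal F_k$ admissible solutions for generic $z$. Put $z=\zeta e^{-\delta}$. The roots are then Puiseux series in $\delta$. We call a root *light* if it is bounded and *heavy* otherwise.

### 4.1 Light and heavy roots

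At large $x$ one has $\log A=N\epsilon/x+O(x^{-2})$ and $\log S=O(x^{-3})$. Let $x_0$ be a heavy root and apply (3.4) to $I=\{j:\ x_j-x_0=o(x_0)\}$. This gives
$$\zeta^{|I|}\exp\Big(|I|\big(-\delta+N\epsilon/x_0+o(1/x_0)\big)\Big)=1 .$$
Therefore $m$ divides $|I|$ and $x_0\sim N\epsilon/\delta$. So all the heavy roots belong to $I$, and their number is a multiple of $m$.

Let $x_*=N\epsilon/\delta+O(1)$ be the large solution of $A(x_*)=e^{\delta}$, and write $\xi_i=x_i-x_*$. Suppose that $\xi_0/\lambda$ is unbounded for some heavy root. Then (3.4) for $I=\{j:\ x_j-x_0=o(\xi_0)\}$ gives
$$-\frac{|I|\,\delta^2}{N\epsilon}\,\xi_0\,(1+o(1))+O(\xi_0^{-3})=0 .$$
This is impossible, since the first term dominates. Hence the variables $y_i=\xi_i/\lambda$ are bounded.

Several $y_i$ may have the same limit, so we cannot pass to the limit directly in (2.2). We take the limit of the relations (3.5) instead.

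### 4.2 The algebra of the heavy roots

Put $\sigma=\epsilon\kappa$ and $w_{d,r}=\epsilon^{1-d}g_{d,r}$, and assign to $w_{d,r}$ the *weight* $r+2$. In Appendix C we prove the following two facts.

**(a)** The ordered monomials in the $w_{d,r}$ are a basis of $\mathcal A$. A commutator is $\sigma$ times an element whose weight is lower by at least $3$, and $D_{x^j}$ raises the weight by at most $j$. The associated graded algebra is $\mathcal G=\mathbb C[w_{d,r}]$. It carries the Poisson bracket induced by $[\ ,\ ]/\sigma$ and the derivations induced by the $D_{x^j}$, and these do not depend on any parameter.

**(b)** Let ${\rm Fr}:\mathcal G\to\mathcal G$ be the homomorphism which sends $w_{md,r}$ to $w_{d,r}/m$ and kills $w_{d,r}$ for $m\nmid d$. For $F,G$ of degrees divisible by $m$,
$${\rm Fr}\{F,G\}=m^2\{{\rm Fr}F,{\rm Fr}G\},\qquad {\rm Fr}\,D_{x^j}F=m\,D_{x^j}{\rm Fr}F.\tag{4.1}$$

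Define the $\Lambda_n$-module
$$\mathcal E_n=\mathcal G_n\Big/{\rm span}\big(\{F,G\}-\tfrac14F\,DG\big).\tag{4.2}$$
Taking $G=w_{d,r}$ expresses $w_{d,r+1}F$ through monomials of lower order, by (3.3). Thus $\mathcal E_n$ is spanned by the monomials in the $w_{d,0}$, and
$$\dim\mathcal E_n\le{\rm par}(n),\tag{4.3}$$
where ${\rm par}(n)$ is the number of partitions of $n$.

### 4.3 Factorization of the spectrum

Consider the solutions with $k'$ light and $mn$ heavy roots. They and $\lambda$ are defined over some field $K=\mathbb C((\delta^{1/e}))$, with valuation ring $\mathcal O$.

Each solution gives a functional on $M_{k'}\otimes\mathcal A_{mn}$, obtained by evaluating the first factor at the light roots and the second at the $\xi_i$. These functionals are nonzero and have distinct characters under $\Lambda_{k'}\otimes\Lambda_{mn}$. They span a $K$-vector space $U$ whose dimension is the number of such solutions.

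Let $\mathcal L$ be the $\mathcal O$-span of the elements $F\otimes\lambda^{-{\rm wt}\,G}G$, with $F\in M_{k'}$ and $G$ a monomial in the $w_{d,r}$. By (a), $\mathcal L$ is stable under the symmetric polynomials in the light $x_i$ and in the $y_i$.

Our functionals are bounded on $\mathcal L$. Indeed, $M_{k'}$ is finitely generated and the light roots are bounded. Also, $G$ is a polynomial of degree at most ${\rm wt}\,G+{\rm const}$ over a fixed denominator, and $\xi_i=O(\lambda)$.

The elements of $U$ which map $\mathcal L$ to $\mathcal O$ therefore form a lattice. Its reduction $\bar U$ is a space of functionals on $M_{k'}\otimes\mathcal G_{mn}$, with $\dim\bar U=\dim U$. The joint spectrum on $\bar U$, with multiplicities, is the list of the limits of the light $x_i$ and of the $y_i$.

We now find the relations obeyed by $\bar U$. By (3.4), each of the two factors satisfies a relation $FG\equiv\tau_h(G)F$, where
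$$h_{\rm light}(x)=z\prod_{j\ {\rm heavy}}S(x-x_j),\qquad h_{\rm heavy}(\xi)=z\,A(x_*+\xi)\prod_{j\ {\rm light}}S(x_*+\xi-x_j).$$
These expand in $\delta$-adically convergent series of operators preserving $\mathcal L$. Using the value of $\lambda$ in (2.7), we find
$$h_{\rm light}=\zeta\,(1+O(\delta)),\qquad h_{\rm heavy}=\zeta\Big(1+\frac{m\sigma}{4\lambda^3}\,y+o(\lambda^{-3})\Big).$$

On the first factor the limit relations are those of $E_{k'}(\zeta)$. On the second factor, let $G$ have degree $d$.

* If $m\nmid d$, the leading order gives $FG\equiv0$. Thus the functionals factor through ${\rm Fr}$.
* If $m\mid d$, the order $\lambda^{-3}$ gives $\{F,G\}\equiv\frac m4F\,DG$. By (4.1), ${\rm Fr}$ turns this into the relation in (4.2).

We conclude that
$$\bar U\subset\big(E_{k'}(\zeta)\otimes\mathcal E_n\big)^*,\tag{4.4}$$
where the power sums of the $y_i$ act as $m$ times those on $\mathcal E_n$.

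Summing over $n$, and using (4.3) and the surjectivity of (3.9), we get
$$\dim\mathcal F_k\le\sum_n\dim E_{k-mn}(\zeta)\,\dim\mathcal E_n\le\sum_n\dim V_{k-mn}(\zeta)\,{\rm par}(n)=\dim\mathcal F_k .$$
The last equality is (2.3). Hence all the inequalities are equalities, and (4.4) is an equality as well.

In particular $E_k(\zeta)$ has generic rank $\dim V_k(\zeta)$, so (3.9) is an isomorphism also at $z=\zeta$. This defines the operators $I_r$ at the root of unity. The case $n=0$ of (4.4) shows that their joint eigenvalues are limits of admissible solutions, first for generic $\kappa,a$ and then for all values by continuity. This completes the proof of I.

To finish II it is enough to find one value of the parameters with simple spectrum. Take $\epsilon=1$, $a=0$ and $\kappa=0$. Then $R_d(v)=0$ says that $v/(v+d)$ is an $N$-th root of $\zeta^d$ different from $1$. There are $N_d$ distinct solutions, all with ${\rm Re}\,v=-d/2$.

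All the strings are therefore horizontal and symmetric about the imaginary axis. A multiset of them is determined by its union, as one sees by removing the longest string on each horizontal line. These configurations are limits of nonresonant ones, hence of admissible solutions. They give $\dim V_k(\zeta)$ distinct joint eigenvalues, as required.

### 4.4 Wronskian Hermite polynomials

It remains to find the spectrum of $\mathcal E_n$. Let $\varphi$ be an eigenfunctional, on which $\prod_i(u-x_i)$ acts by the polynomial $W(u)$. Since $\tau_{u-x}$ is an automorphism,
$$W(u)\,\varphi(w_{1,0}^n)=\varphi\big((u\,w_{1,0}-w_{1,1})^n\big).$$
In $\mathcal E_n$ we have $w_{1,1}F\equiv4\{F,w_{1,0}\}$. Moreover $\{w_{1,1},w_{1,0}\}=w_{2,0}$ and $\{w_{d,0},w_{1,0}\}=0$. So $w_{1,1}$ obeys Wick's theorem with covariance $4w_{2,0}$, and
$$\frac{W(u)}{n!}\,\varphi(w_{1,0}^n)=\varphi\big(\exp(u\,w_{1,0}+2w_{2,0})\big),\tag{4.5}$$
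where only the part of degree $n$ is kept on the right.

Since $\mathcal E_n$ contains no parameter, we may produce its eigenfunctionals from the case $N=m=1$, with $\kappa$ generic. There every root is heavy. As in Section 4.3, each solution gives a nonzero limit functional $\varphi$ on $\mathcal E_n$.

In this case $p_d=(z^{-d}-1)\,b_d^{(1)}$. Put $\gamma=2\delta\lambda^2/\epsilon$, so that $\gamma^2=-\kappa$, and set $\hat\alpha_d=\alpha_d/\gamma$ and $\hat\alpha_{-d}=\gamma\,\alpha_{-d}$ for $d>0$. Then (3.10) shows that, for the partitions $\mu$ of $n$ and up to a common factor,
$$\langle0|\prod_i\hat\alpha_{\mu_i}|x\rangle\ \longrightarrow\ \varphi\Big(\prod_i\mu_i\,2^{\mu_i-1}w_{\mu_i,0}\Big).\tag{4.6}$$

We now use two known results.

* For $N=1$, the operator $H(z)$ is the quantum multiplication by the divisor on ${\rm Hilb}^n(\mathbb C^2)$, up to a scalar and the signs described after (2.1) [4].
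* The equivariant quantum product is regular at $z=1$. There it coincides with the equivariant orbifold product of ${\rm Sym}^n(\mathbb C^2)$ [14].

In the oscillators $\hat\alpha$ the cubic part of $H$ is a multiple of the cut-and-join operator. In this normalization the orbifold ring is the centre of the group algebra of $S_n$, whose idempotents are the Schur functions up to scale.

The spectrum of $H(z)$ is generically simple. Indeed at $\kappa=0$ it is triangular, with the distinct eigenvalues $na+\frac\epsilon2\sum_i\mu_i^2\frac{1+z^{\mu_i}}{1-z^{\mu_i}}$. The Bethe vectors are therefore proportional to the idempotents of the quantum ring, and they converge projectively to the Schur functions.

Consequently, for each partition $\nu$ of $n$ there is an eigenfunctional for which the right hand side of (4.6) is the irreducible character $\chi^\nu(\mu)$. These ${\rm par}(n)$ functionals are independent, so by (4.3) they are a basis of $\mathcal E_n^*$. For each of them $\varphi(w_{1,0}^n)=\dim\nu\ne0$, and (4.5) gives
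$$W(u)\propto\sum_{i+2j=n}\frac{\chi^\nu(1^i2^j)\,u^i}{i!\,j!\,2^j}=s_\nu(u,1,0,\dots)=s_{\nu^t}(u,-1,0,\dots).$$
The spectrum of $\mathcal E_n$ thus consists of the polynomials $W_\nu$, one for each partition of $n$. Together with the equality in (4.4), this proves III.

## 5 Discussion

The ILW compass of [3] is built on the Benjamin–Ono point $z=0$ and the KdV point $z=1$. We have found one further corner for every root of unity. At each of them the spectrum splits into a twisted $sl(Nm)$ system, described by the same Bethe equations, and a universal part labelled by partitions. The parameters $N$ and $m$ enter the universal part only through the scale $\lambda$ and the multiplicity $m$ of the zeros.

Two points are left open. First, we have identified only $I_1$ with a local charge. We expect the higher $I_r$ to generate the higher local charges of the twisted sector, but we have not proved it. This matters most for $Nm=2$, where $I_1$ is a multiple of the level. Second, for $N=1,2$ at a root of unity we describe the spectrum by limits of admissible solutions. We have not shown that these limits are themselves admissible.

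It would also be interesting to give a geometric meaning to the commutative algebra acting on $V_k(\zeta)$. For $m=1$ one expects the Uhlenbeck space to appear [3], and (2.6) suggests a $\mathbb Z_m$-orbifold of the rank $Nm$ theory in general.

## A Details on the proof of (3.3) and (3.9)

### A.1 Proof of (3.3)

Let $f$ be a polynomial in one variable, and put $\rho_i=f(x_i)\,\rho(x_1,\dots,\widehat{x_i},\dots,x_{d+1})$. We first show that
$$\big[C_1[f],C_d[\rho]\big]=\kappa\sum_{i=1}^dC_{d+1}\Big[\frac{\rho_i-\rho_{i+1}}{x_i-x_{i+1}}\Big].\tag{A.1}$$

Let $G_i$ be $\rho_i$ divided by the links of the sequence with $x_i$ omitted. The commutator equals
$${\rm Sym}[G_1-G_{d+1}]=\sum_{i=1}^d{\rm Sym}[G_i-G_{i+1}].$$
The function $g=G_i-G_{i+1}$ is antisymmetric in $x_i,x_{i+1}$. Hence ${\rm Sym}[g\,\omega(x_{i+1}-x_i)]=0$, which means
$${\rm Sym}[g]=\kappa\,{\rm Sym}\Big[\frac g{(x_i-x_{i+1})\,t_i}\Big].$$
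Put $T_i=x_{i+1}-x_{i-1}+\epsilon$, with the convention $1/T_1=1/T_{d+1}=0$. Since $t_{i-1}=T_i+x_i-x_{i+1}$ and $t_{i+1}=T_{i+1}+x_i-x_{i+1}$, we find
$$\frac{g}{(x_i-x_{i+1})\,t_i}=\frac1{t_1\cdots t_d}\Big(\frac{\rho_i-\rho_{i+1}}{x_i-x_{i+1}}+\frac{\rho_i}{T_i}-\frac{\rho_{i+1}}{T_{i+1}}\Big).$$
The last two terms telescope in the sum over $i$, and (A.1) follows.

By (3.2), formula (A.1) gives (3.3) for $d=1$. We proceed by induction on $d$ and, for fixed $d$, on $r$. The case $d=1$ allows us to write
$$\kappa\,(d-1)(r+1)\,g_{d,r}=[g_{1,r+1},g_{d-1,0}]+\kappa Y,\qquad Y\in\mathcal A_d^{r-1}.$$
By induction and the Leibniz rule, $[Y,g_{e,s}]\in\kappa\mathcal A^{r+s-2}$. The commutator of the first term with $g_{e,s}$ is computed modulo $\kappa^2\mathcal A^{r+s-2}$ by the Jacobi identity. The structure constants $er-ds$ are those of the Poisson algebra of the monomials $\eta^dx^r$ with $\{x,\eta\}=\eta$, so they also satisfy the Jacobi identity. Dividing by $\kappa$ gives (3.3).

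### A.2 Surjectivity of (3.9)

Filter $M$ by the total order. By (3.3) and (3.6), the elements $c_{d,r}$ with $r\ge1$ commute with all the generators, including the $\Omega_l$, modulo lower order. Moreover $b_d^{(l)}=b_d^{(0)}-\sum_{j\le l}p^j_d$. Hence $M_k$ is spanned by the monomials
$$c_{d_1,r_1}\cdots c_{d_s,r_s}\,\Phi(\pi),\qquad r_i\ge0,$$
where $\pi$ is a monomial in the $p^l_d$.

We call a monomial *lower* than another in any of three cases:

* it has smaller order;
* it has the same order and more factors $p$;
* it has the same order, the same number of factors $p$, and fewer factors $c$.

There is no infinite descending sequence in $M_k$. It is thus enough to show that any monomial $c_{d,r}F$ equals a combination of lower ones in $E_k(z)$.

*Case $z^d\neq1$.* The difference $Fc_{d,r}-c_{d,r}F$ has smaller order if $r\geq1$, and one more factor $p$ if $r=0$. So (3.5) reduces $(1-z^d)\,c_{d,r}F$ to lower monomials.

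*Case $z^d=1$.* Now $[c_{d,r+1},F]$ vanishes in $E_k(z)$. We expand it by the Leibniz rule, and obtain three kinds of terms.

1. The commutator with a factor $c$ of $F$ gives, by (3.3), monomials of smaller order or with fewer factors $c$ than $c_{d,r}F$.
2. The commutator with a $b_e$ inside ${\rm ad}\,b_e$ replaces it by a multiple of ${\rm ad}\,c_{d+e,r}$, up to smaller order. This has smaller order if $r\ge1$. If $r=0$ it replaces $p_e$ by $p_{d+e}$ and creates no factor $c$.
3. The commutator with $\Omega_l$ gives, by (3.6), the term $d\epsilon\,c_{d,r}F$, plus terms of smaller order or with more factors $p$.

Altogether $Nd\epsilon\,c_{d,r}F$ is a combination of lower monomials, as required.

## B String solutions

We call $(z,a)$ *nonresonant* if the following conditions hold for all $d,d'\le k$.

1. The roots of $R_d$ are simple.
2. $P(v+j\epsilon)\neq0$ for every root $v$ of $R_d$ and every $j\in\mathbb Z$.
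3. If $R_d(v)=R_{d'}(v')=0$ and $(d,v)\ne(d',v')$, then $v-v'\notin\epsilon\mathbb Z$.

Let $N\geq3$ and fix $z$. For given $v$, each way of violating these conditions imposes two linear equations on $P$. They involve at most four values or first derivatives of $P$, and they are independent by Hermite interpolation in degree three. As $v$ varies, the monic polynomials $P$ satisfying them form a set of dimension at most $N-1$. Countably many such sets cannot cover $\mathbb C^N$, so nonresonant values of $a$ exist.

For arbitrary $N$, take $a_l-a_j\notin\epsilon\mathbb Z$ for $l\ne j$, and $z$ small. The roots of $R_d$ are
$$v=a_l+z^d\,\frac{P(a_l+d\epsilon)}{P'(a_l)}+O(z^{2d}),$$
and the three conditions hold. Each violation is an algebraic condition, so the nonresonant pairs $(z,a)$ are dense.

Now fix a nonresonant pair and a multiset of strings. For the $i$-th copy of the string $(d,v)$, put
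$$x_{i,1}=v+\tfrac\epsilon2+\sqrt\kappa\,y_i,\qquad x_{i,j+1}-x_{i,j}=\epsilon+\kappa\,\theta_{i,j}.$$
We replace the Bethe equations of this copy by the equivalent equations (3.4) for its first $j$ roots, $j=1,\dots,d$.

For $j<d$, the limit $\kappa\to0$ gives
$$1+\frac1{\epsilon\,\theta_{i,j}}=\frac{P(v)}{z^jP(v+j\epsilon)}.\tag{B.1}$$
By conditions 2 and 3 the right hand side is different from $0$, $1$ and $\infty$. So (B.1) determines $\theta_{i,j}$, finite and nonzero, as a simple root.

For $j=d$ the factors internal to the string cancel. To first order in $\kappa$,
$$\log S(x)=\frac\kappa\epsilon\Big(\frac2x-\frac1{x+\epsilon}-\frac1{x-\epsilon}\Big).$$
Two copies of the same string at distance $\Delta$ therefore contribute the singular term
$$\frac{\kappa}{\epsilon\Delta}\,\big(2d-2(d-1)\big)=\frac{2\kappa}{\epsilon\Delta},$$
while different strings contribute $O(\kappa)$. Taking the logarithm and dividing by $\sqrt\kappa$, we find in the limit
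$$\epsilon\,h'(v)\,y_i+\sum_{i'\neq i}\frac2{y_i-y_{i'}}=0,\qquad h(v)=\log\frac{z^dP(v+d\epsilon)}{P(v)}.\tag{B.2}$$
The sum runs over the other copies of the same string, and $h'(v)\ne0$ by condition 1.

Equations (B.2) are solved by rescaled zeros of a Hermite polynomial. At this solution the Jacobian is proportional to the identity plus a positive semidefinite graph Laplacian, so it is invertible.

The equations are holomorphic in $\sqrt\kappa$, and the implicit function theorem gives a nondegenerate solution for small $\kappa\ne0$. It is admissible, since the $y_i$ of equal strings are distinct, $\theta_{i,j}\neq0$, and (B.1) is nonzero. By condition 3, different multisets give different solutions.

## C The weight filtration

### C.1 Proof of (a)

Here $\epsilon_1$ and $\epsilon_2$ are both indeterminates. By (3.3), the ordered monomials in the $g_{d,r}$ span $\mathcal A$ over $\mathbb C[\kappa,\epsilon]$. We prove their independence at $\kappa=0$, where $\omega=1$.

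A monomial with $s$ factors is then a sum over the arrangements of the variables in $s$ ordered chains, with simple poles on the links. Given a linear relation, choose a monomial in it with the fewest factors. Take the residue along all the links of one of its arrangements. This kills the monomials with a different list of lengths. It sends the remaining ones to independent symmetrized monomials in the centres of the chains, which is a contradiction.

Next we use the triality of the affine Yangian. Put $\epsilon_3=-\epsilon$. Multiplication by $\prod_{i<j}((x_i-x_j)^2-\epsilon^2)$ is an isomorphism onto the shuffle algebra with kernel
$$\frac{(x+\epsilon_1)(x+\epsilon_2)(x+\epsilon_3)}x ,$$
which is symmetric in $\epsilon_1,\epsilon_2,\epsilon_3$. Since $\sigma=-\epsilon_1\epsilon_2\epsilon_3$ and
$$w_{d,r}=\frac{(D/d)^r\,({\rm ad}\,g_{1,1})^{d-1}\,g_{1,0}}{(d-1)!\ \sigma^{d-1}},$$
the images of the $w_{d,r}$ are symmetric as well.

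Expand $[w_{d,r},w_{e,s}]/\sigma$ and $D_{x^j}w_{d,r}$ in ordered monomials in the $w$'s. By (3.3) the coefficients lie in $\mathbb C[\epsilon_1,\epsilon_2,\epsilon_3^{-1}]$. By uniqueness they are symmetric. They can therefore have no pole, and are polynomials.

Finally, a monomial of weight $\rm wt$ in $d$ variables is homogeneous of degree ${\rm wt}-2d$ in $(x,\epsilon_1,\epsilon_2)$. Comparing degrees gives the bounds on the weights stated in (a). It also shows that the coefficients of top weight are pure numbers.

### C.2 Proof of (b)

Since the top coefficients are numbers, we may compute them at $\kappa=0$. There the product is commutative, and $[\ ,\ ]/\sigma$ becomes
$$\{F,G\}=\sum_{I\sqcup J}F(x_I)\,G(x_J)\sum_{i\in I,\,j\in J}K_\epsilon(x_i-x_j),\qquad K_\epsilon(x)=\frac1{\epsilon^2}\Big(\frac2x-\frac1{x+\epsilon}-\frac1{x-\epsilon}\Big).$$

Split $mn$ variables in $n$ ordered groups of $m$. Let ${\rm Res}$ be the residue along all the links inside the groups. It is a function of the $n$ centres $X_1,\dots,X_n$.

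The map ${\rm Res}$ is multiplicative, and it kills any product with a factor whose degree is not divisible by $m$. The link between two consecutive groups becomes $X'-X+m\epsilon$. Hence ${\rm Res}$ sends $g_{md,r}$ to the element $g_{d,r}$ of the algebra with parameter $m\epsilon$. Equivalently,
$${\rm Res}\;w_{md,r}=(m\epsilon^{1-m})^d\;\frac{w_{d,r}}m ,$$
with $w_{d,r}$ on the right taken at $m\epsilon$. Up to a factor depending only on the degree, ${\rm Res}$ is the map ${\rm Fr}$.

Suppose that $F$ and $G$ have degrees divisible by $m$. A pole of $K_\epsilon$ could contribute to ${\rm Res}\{F,G\}$ only if exactly one group were split between $I$ and $J$. This is excluded by the degrees. For two whole groups we have
$$\sum_{i,j=1}^mK_\epsilon\big(X+(i-j)\epsilon\big)=m^2K_{m\epsilon}(X),$$
which proves the first formula in (4.1). The sum of $x^j$ over a group is $mX^j$ plus terms of lower degree, which proves the second.

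## References

[1] N. Nekrasov and S. Shatashvili, *Quantization of integrable systems and four dimensional gauge theories*, arXiv:0908.4052.

[2] A. Litvinov, *On spectrum of ILW hierarchy in conformal field theory*, arXiv:1307.8094.

[3] G. Bonelli, A. Sciarappa, A. Tanzini and P. Vasko, *Six-dimensional supersymmetric gauge theories, quantum cohomology of instanton moduli spaces and gl(N) Quantum Intermediate Long Wave Hydrodynamics*, arXiv:1403.6454.

[4] A. Okounkov and R. Pandharipande, *Quantum cohomology of the Hilbert scheme of points in the plane*, arXiv:math/0411210.

[5] D. Maulik and A. Okounkov, *Quantum groups and quantum cohomology*, arXiv:1211.1287.

[6] B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, *Quantum toroidal gl(1) and Bethe ansatz*, arXiv:1502.07194.

[7] M. Aganagic and A. Okounkov, *Quasimap counts and Bethe eigenfunctions*, arXiv:1704.08746.

[8] A. Litvinov and I. Vilkoviskiy, *Liouville reflection operator, affine Yangian and Bethe ansatz*, arXiv:2007.00535.

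[9] M. Schimpf, *Stable pairs on local curves and Bethe roots*, arXiv:2409.09508.

[10] M. Alfimov and A. Litvinov, *On spectrum of ILW hierarchy in conformal field theory II: coset CFT's*, arXiv:1411.3313.

[11] T. Procházka and A. Watanabe, *On Bethe equations of 2d conformal field theory*, arXiv:2301.05147.

[12] R. Conti and D. Masoero, *Counting monster potentials*, arXiv:2009.14638.

[13] A. Neguț, *Exts and the AGT relations*, arXiv:1510.05482.

[14] J. Bryan and T. Graber, *The crepant resolution conjecture*, arXiv:math/0610129.
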